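\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}

\title{Tight Density Bounds for Min-3-planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A drawing is min-$k$-planar if no two edges with more than $k$ crossings cross each other. Binucci et al.\ found the maximum number of edges of such drawings for $k=1,2$. For $k=3$ they left a gap between $\frac{17}{3}(n-2)$ and $6(n-2)$. We close it: for every $n\ge 8$, the maximum number of edges of an $n$-vertex min-3-planar multi-graph without homotopic edges is exactly $\lfloor\frac{17}{3}(n-2)\rfloor$, even if non-simple drawings are allowed. Simple graphs behave differently. Their simple min-3-planar drawings have at most $5.5n-14$ edges, and this is attained for infinitely many $n$. We also refine the upper bound for general $k$.
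\end{abstract}

\section{Introduction}

A basic question about any class of beyond-planar graphs is how many edges its members can have~\cite{DLM}. For $k$-planar graphs with $k=1,2,3,4$, the bounds $4n-8$, $5n-10$, $5.5n-11$ and $6n-12$ are tight up to an additive constant~\cite{Ack,PRTT,PT}. Binucci et al.~\cite{Bin} introduced the following larger class.

\begin{definition}
An edge of a drawing is \emph{heavy} if it has more than $k$ crossings, and \emph{light} otherwise. The drawing is \emph{min-$k$-planar} if no two heavy edges cross. A graph is \emph{min-$k$-planar} if it has such a drawing.
\end{definition}

Working with simple drawings, they proved the tight bounds $4n-8$ for $k=1$ and $5n-10$ for $k=2$. For $k=3$ they allowed non-homotopic parallel edges, proved the upper bound $6n-12$, and gave examples with $\frac{17}{3}(n-2)$ edges. They asked whether the upper bound can be lowered. To our knowledge it has not been improved since, even for simple graphs. Hlin\v{e}n\'y and K\"odm\"on~\cite{HK} showed that more graphs become min-$k$-planar when non-simple drawings are admitted.

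For simple graphs and $k\ge4$, the bound in~\cite{Bin} is $(3.81\sqrt k+3)n$. Hungerl\"ander~\cite{Hun} recently proved that $k$-planar graphs have at most $\frac14(9+3\sqrt{12k+1})n$ edges. Adding $3n$ heavy edges gives about $(2.6\sqrt k+5.25)n$ for min-$k$-planar graphs.

\medskip\noindent\textbf{Contribution.} We settle the case $k=3$, with and without parallel edges.
\begin{itemize}
\item Min-3-planar multi-graphs have at most $\lfloor\frac{17}{3}(n-2)\rfloor$ edges, and this is attained for every $n\ge8$ (Theorem~\ref{th:multi}). The drawing need not be simple.
\item Simple graphs with a simple min-3-planar drawing have at most $5.5n-14$ edges, and this is attained for infinitely many $n$ (Theorem~\ref{th:simple}). This also lowers the upper bound for 3-planar simple graphs.
\item For every $k$, min-$k$-planar simple graphs have at most $(\frac32\sqrt{3k}+3)n$ edges (Theorem~\ref{th:general}). This is a short deduction from~\cite{Hun}, and it improves only the lower-order term.
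\end{itemize}

The proofs for $k=3$ use the discharging method of Ackerman and Tardos~\cite{AT}. Sending charge to triangles through chains of quadrilaterals and from neighboring faces goes back to~\cite{Ack,AT}, and drawing on faces opposite to a corner is used in~\cite{Ack,Bin}. The main new ingredients are a normal form for triple crossings and an uneven split of charge next to heavy edges. For simple graphs we also count the corners of the region around each vertex, as in the bound for simple quasi-planar drawings in~\cite{AT}, and we sharpen this count along heavy edges.

Section~\ref{se:def} fixes the terminology, Section~\ref{se:density} proves the bounds, and Sections~\ref{se:rel} and~\ref{se:open} discuss consequences and open problems.

\section{Basic Definitions}\label{se:def}

We draw on the sphere. Edges are simple arcs with no vertex in their interior. Two edges have finitely many common interior points, all of them proper crossings, and no three edges share a crossing. A drawing is \emph{simple} if adjacent edges do not cross and no two edges cross twice. As in~\cite{Bin}, a \emph{multi-graph} is connected and has no loops. Its drawings are always required to be \emph{non-homotopic}: no two parallel edges can be deformed into each other without passing over a vertex. We write $n$ and $m$ for the numbers of vertices and edges.

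\smallskip\noindent\textbf{Legs and rungs.} The crossings cut a crossed edge into pieces. A piece between a vertex and a crossing is a \emph{leg}, and a piece between two crossings is a \emph{rung}. Consider a rung of an edge $e$ with one end on an edge $e'$. We say that $e$ \emph{ends behind} $e'$ if the next piece of $e$ beyond that end is a leg. The rung will be clear from the context.

For $k=3$, a light edge ends behind at least one end of each of its rungs, and an edge on which we have found four crossings is heavy. We use these two facts throughout. In a non-simple drawing one edge may appear under two names. This does no harm, since we always count crossings by walking along an edge.

\smallskip\noindent\textbf{Cells.} Consider a connected drawing, and regard its crossings as vertices of a plane graph. Let $h(f)$ be the number of corners of a face $f$ at original vertices, and $x(f)$ the number of its corners at crossings. Suppose that every face has at least three corners.

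We split the faces with $h\ge2$ by uncrossed \emph{auxiliary edges}, which may be loops or parallel edges. If $h=2$ and the face has no uncrossed side, we join its two vertex corners. If $h\ge3$, we cut off each boundary part that joins consecutive vertex corners and contains a crossing, and we triangulate the rest. Let $z$ be the number of auxiliary edges. The resulting faces are the \emph{cells}. Euler's formula gives (see~\cite{AT})
\begin{equation}\label{eq:euler}
\sum_f\bigl(x(f)+2h(f)-4\bigr)=4n-8,\qquad \sum_f h(f)=2(m+z).
\end{equation}

A cell with three, four or five corners is an \emph{$h$-triangle}, \emph{$h$-quadrilateral} or \emph{$h$-pentagon}, where $h=h(f)$. A cell is \emph{real} if $h\ge1$, and \emph{inner} otherwise. It is \emph{large} if $h=1$ and $x\ge4$, or $h=2$ and $x\ge2$. Thus a real cell with a rung is a 1-triangle, a 1-quadrilateral, or large. A cell with a crossing between two legs is a 2-triangle. A cell with a rung between two legs is a 1-triangle or a 2-quadrilateral. The four cells at a crossing form two \emph{opposite} pairs.

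\smallskip\noindent\textbf{Corridors and tips.} Let $f$ be a cell other than a 0-quadrilateral. Leave $f$ through a rung, and as long as the current cell is a 0-quadrilateral, leave it through the opposite side. This traces a \emph{corridor}, called a demand path in~\cite{Bin}. It advances between two edges, its \emph{rails}, and is therefore finite. Its \emph{ends} are $f$ and the last cell, and its \emph{length} is the number of its 0-quadrilaterals. The edges carrying the rungs that we passed are its \emph{crossers}. Each crosser crosses both rails.

If the last cell is a 1-triangle, the corridor is a \emph{tip} of $f$, and its last crosser is its \emph{base}. A tip is \emph{short} if its length is zero, and \emph{long} otherwise. It is \emph{clean} if all its crossers are light. In a min-3-planar drawing, a tip with a heavy rail is clean. A light base ends behind one of the rails, and then a 2-triangle lies across the leg of the 1-triangle on that rail.

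\section{Edge Density of Min-$k$-planar Graphs}\label{se:density}

We begin with general $k$. Put $\varphi(y)=y(y-3)(2y-3)/27$. By~\cite[Corollary~2]{Hun}, every drawing of a simple graph with $n$ vertices and $yn\ge3n$ edges has at least $\varphi(y)n$ crossings. This result is used only in the next proof.

\begin{theorem}\label{th:general}
For $k\ge1$, every min-$k$-planar simple graph has $m\le(\frac32\sqrt{3k}+3)n$.
\end{theorem}
\begin{proof}
Write $m=(u+3)n$; we may assume $u\ge\frac32$. The heavy edges form a plane graph, so there are $yn$ light edges, where $y=u+d$ and $0\le d\le3$. Let $X$ be the number of crossings, and $X'$ the number of crossings between two light edges. Counting along the light edges gives $X+X'\le kyn$. Since $\varphi\le0$ on $[\frac32,3]$, we obtain $\varphi(u+3)+\varphi(y)\le ky$. Now
\[
27\bigl(\varphi(u+3)+\varphi(y)\bigr)-4u^2y=2duy+(3-d)(3-2d)(y+u).
\]
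The right side is nonnegative. This is clear for $d\le\frac32$, and otherwise it is at least $\frac92y-\frac98\cdot2y$. Hence $4u^2\le27k$.
\end{proof}

\subsection{Local Structure of Min-3-planar Drawings}

From now on $k=3$. The three edges of a 0-triangle cross pairwise, so at least two of them are light. We single out two types of 0-triangles. In both, the edges can be named $p,q,r$ so that $p$ and $q$ are light and the following holds.
\begin{itemize}
\item \emph{Forked:} $p$ and $q$ both end behind $r$.
\item \emph{Twisted:} $p$ ends behind $q$ but not behind $r$; $q$ ends behind $r$ but not behind $p$; and $r$, if it is light, ends behind $p$.
\end{itemize}
A drawing is \emph{normal} if every face has at least three corners, no corridor has triangles at both ends, and every 0-triangle is forked or twisted. We then fix a type and a naming for each 0-triangle. The cell across side $r$ of a forked triangle is a 2-quadrilateral. The cells across sides $q$ and $r$ of a twisted triangle are real.

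\begin{lemma}\label{le:normal}
Let $n\ge3$. Every min-3-planar multi-graph has a normal min-3-planar drawing. If a connected simple graph has a simple min-3-planar drawing, it has one that is also normal.
\end{lemma}
\begin{proof}
No face has only one corner. Consider a face with two corners, or a corridor with triangles at both ends. Since no edge is a loop or crosses itself, it forms a disc bounded by arcs of two distinct edges. The disc has no vertex inside, and every edge entering it runs from one arc to the other. This cannot occur in a simple drawing of a simple graph.

For a multi-graph, consider only min-3-planar drawings with the fewest crossings. If both corners of the disc are vertices, the two edges are homotopic. Otherwise we redraw one arc along the outside of the other. This removes a crossing, and it preserves the homotopy class and the crossings with every other edge. So the disc does not occur here either.

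Among the drawings under consideration, take one with the fewest 2-triangles whose two legs lie on light edges. Let $t$ be a 0-triangle that is not forked. Moving a side of $t$ over the opposite corner gives another drawing under consideration. This move destroys the 2-triangles at the corners of $t$. It creates one for each pair of edges of $t$ that both ended behind the third, and no such pair consists of light edges. By minimality, no two light edges of $t$ end behind each other. As each light edge ends behind one of the other two, $t$ is twisted.
\end{proof}

All drawings in the upper bound proofs are normal. We use the following notation.

\smallskip\noindent\textbf{1-quadrilaterals.} The boundary consists, in this order, of a leg on $a$, rungs on $g$ and $g'$, and a leg on $a'$. Either direction may be used. The corridor through $g$ is $K$, with rails $a$ and $g'$. The corridor through $g'$ is $K'$, with rails $g$ and $a'$. The cell is \emph{capped} if $g'$ is light and does not end behind $g$. Then $g'$ has three crossings and ends behind $a'$, so a 2-triangle lies across the leg on $a'$.

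\smallskip\noindent\textbf{2-triangles.} The legs lie on edges $b$ and $d$, named in either order. If the opposite cell is a 0-quadrilateral, its sides lie on $b,d,b^*,d^*$, in this order. At most one of the pairs $\{b,b^*\}$ and $\{d,d^*\}$ contains a heavy edge. A 1-triangle across the leg on $b$ then ends a tip with rails $b,b^*$ whose last two crossers are $d^*,d$.

\smallskip\noindent\textbf{Inner cells with at least five sides.} The sides lie on $e_0,e_1,\dots$, with cyclic indices. The corridor through side $i$ is $K_i$, with rails $e_{i-1}$ and $e_{i+1}$. If it is a tip, we call it tip $i$ and denote its 1-triangle by $t_i$. If its length is at least two, both rails are heavy. For $j=i\pm1$, we write $j'$ for the other neighbor of $i$, and $c_{ij}$ for the opposite cell at the corner between sides $i$ and $j$.

\begin{lemma}\label{le:local}
\begin{enumerate}
\item[(a)] Suppose that two consecutive rungs of a cell start tips, neither of them clean. Then both rungs lie on light edges, and both tips have length one and a heavy base. We call the pair \emph{blocked}. If the cell is a 0-pentagon, real cells lie across its other three sides.
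\item[(b)] If a 1-quadrilateral is capped and $g$ is heavy, the cell across $g'$ is not a 0-triangle.
\item[(c)] If a 1-quadrilateral has a 1-triangle across $a$ and an inner cell across $g'$, then $g$ is heavy.
\item[(d)] Suppose that the corridor through side $p$ of a twisted triangle ends in a 0-pentagon. Then its length is zero and $r$ is heavy. With $e_0=p$, $e_1=q$ and $e_4=r$, real cells lie across sides 1 and 2.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The edge of each rung is a rail of the other tip, so it crosses a heavy edge and is light. Hence each tip has a second crosser, and its light rail leaves no room for a third. Let the tips be 0 and 1 in a 0-pentagon. Then $e_0,e_1,e_2$ are light and have three crossings each. They end behind $e_4,e_2,e_3$, respectively.

(b) The light edges of such a triangle would be $g'$ and $a'$. They end behind each other, and $g'$ does not end behind $g$. So the triangle would be neither twisted nor forked.

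(c) The three cells have three consecutive rungs on $g$.

(d) If $r$ were light, the cell across $p$ would be real. The rail $q$ has only one crossing beyond $p$. So the length is zero and $q$ ends behind $e_2$. Also, $e_0=p$ ends behind $e_1=q$.
\end{proof}

\noindent\textbf{Gifts.} In both upper bound proofs, charge sent across a leg into a 1-triangle is called a \emph{gift} to its tip. The 1-triangle passes every gift on to the other end of the tip.

Let $i$ be a tip of a 0-pentagon, and let $j=i\pm1$ be a short tip. Let $y(i,j)$ be the sum of the gifts to $t_i$ and of the gift to $t_j$ across its leg on $e_i$. The cell across that leg is $c_{ij}$. If $i$ is short, $c_{ij}$ is a 2-triangle adjacent to both $t_i$ and $t_j$. If $i$ is long, the next side of $c_{ij}$ is a rung on $e_j$ that borders the first 0-quadrilateral of $K_i$. If this cell is a 1-quadrilateral, we name it so that $a=e_i$, $g=e_j$, and $g'$ is the second crosser of $K_i$. It is capped when $g'$ is light.

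The gifts will satisfy the following conditions, with $(\gamma_1,\dots,\gamma_5)=(5,7,8,5,3)$ in the first proof and $(1,1,2,2,1)$ in the second. In (G4) and (G5), $i$ is a long tip of a 0-pentagon and $j=i\pm1$ is a short tip.
\begin{enumerate}
\item[(G1)] A clean or short tip gets at least $\gamma_1$ from each 2-triangle adjacent to its 1-triangle.
\item[(G2)] A long tip with a heavy rail gets at least $\gamma_2$.
\item[(G3)] A long tip gets at least $\gamma_3$ if its base ends behind one rail and the other rail is heavy.
\item[(G4)] A large cell gives at least $\gamma_4$ to a 1-triangle across a leg, if the rung next to that leg borders a 0-quadrilateral. If $K_i$ has a heavy rail and $c_{ij}$ is a 1-quadrilateral, it gives at least $\gamma_4$ to $t_j$.
\item[(G5)] If $e_i,e_j,e_{j'}$ are light, $e_i$ does not end behind $e_{j'}$, and $c_{ij'}$ is not a 0-quadrilateral, then $y(i,j)\ge\gamma_5$.
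\end{enumerate}
In particular, a clean tip gets at least $\gamma_1$, and a long tip with two heavy rails gets at least $\gamma_3$. Two consecutive short tips get at least $2\gamma_1$ from the 2-triangle between them.

\begin{lemma}\label{le:gifts}
Assume (G1)--(G5) with either set of values, and consider a 0-pentagon.
\begin{enumerate}
\item[(a)] If $i$ is a tip, $j=i\pm1$ is a short tip, and $e_{j'}$ is heavy, then $y(i,j)\ge\gamma_3$.
\item[(b)] Let $i$ be a long tip with two heavy rails, between two short tips. The gifts to $t_i$, and to $t_{i\pm1}$ across their legs on $e_i$, total at least $\gamma_3+\gamma_4$.
\item[(c)] If there are five tips, their gifts total at least 26 for the first set of values, and at least 6 for the second.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $i$ is short, we get $2\gamma_1\ge\gamma_3$. Let $i$ be long. If $e_j$ is heavy, (G3) applies. Otherwise $K_i$ has length one. If $c_{ij}$ is a 1-triangle, the base ends behind $e_j$, and (G3) applies. If not, we get $\gamma_2+\gamma_4\ge\gamma_3$.

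(b) The cells $c_{i,i-1}$ and $c_{i,i+1}$ are the ends of one corridor. So one of them is not a 1-triangle, and (G4) applies to it.

(c) Let $\ell_i$ be the length of $K_i$. Then $e_i$ has $2+\ell_{i-1}+\ell_{i+1}$ crossings. Four long tips would make two consecutive sides heavy. Up to symmetry, the set $S$ of long tips is therefore one of the following.
\begin{itemize}
\item $|S|\le1$. Three pairs of consecutive short tips yield $6\gamma_1$.
\item $S=\{0,2\}$ or $\{0,1,2\}$. Then $e_1$ is heavy. The pair $(3,4)$, together with $y(0,4)$ and $y(2,3)$, yields $2\gamma_1+2\gamma_3$ by (a).
\item $S=\{0,2,3\}$. Then $e_1$ and $e_4$ are heavy. By (b) and (G2) we get $\gamma_3+\gamma_4+2\gamma_2$.
\item $S=\{0,1\}$. The pairs $(2,3)$ and $(3,4)$ yield $4\gamma_1$. A tip of length at least two adds $\gamma_3$. So let $\ell_0=\ell_1=1$; then all five sides are light. If $c_{01}$ is not a 0-quadrilateral, $y(0,4)$ and $y(1,2)$ add $2\gamma_5$.

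If it is, the two bases cross, and we may assume that the base of tip 1 is light. Then tip 1 is clean. Its base and $e_1$ have three crossings each. They are the rails of a corridor that passes through $c_{01}$ and through the 0-quadrilateral of $K_1$. Each end of this corridor has a rung between two legs, so one end is a 2-quadrilateral. It is adjacent to $t_0$ or $t_2$ across a leg on $e_1$. Together with tip 1, this adds $\gamma_1+\gamma_4$.
\end{itemize}
In every case the total is at least 26 or at least 6, respectively.
\end{proof}

\subsection{Density of Min-3-planar Multi-graphs}

\begin{theorem}\label{th:multi}
Every min-3-planar multi-graph with $n\ge3$ vertices has at most $\frac{17}{3}(n-2)$ edges. For every $n\ge8$, some multi-graph with $\lfloor\frac{17}{3}(n-2)\rfloor$ edges has a simple min-3-planar drawing.
\end{theorem}
\begin{proof}
Take a normal drawing and give each cell the charge $34(x+2h-4)-12h$. This is $34x-136$, $34x-80$ or $34x-24$ for $h=0,1,2$, and it is positive for 3-triangles. By~\eqref{eq:euler} the total is $136(n-2)-24(m+z)$. So it suffices to make all charges nonnegative. We apply these rules.
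\begin{enumerate}
\item[(R1)] A 1-triangle takes 12 from the other end of its corridor.
\item[(R2)] A forked triangle takes 34 from the cell across $r$. A twisted triangle takes 15 from each of the cells across $q$ and $r$, and 4 from the other end of the corridor through $p$.
\item[(R3)] A 1-quadrilateral or large cell sends 4 across each rung that it shares with a 0-pentagon.
\item[(R4)] A 2-triangle sends 5 across each leg, with two exceptions when the opposite cell is a 0-quadrilateral. If $b^*$ is heavy, it sends 8 across $b$ and 2 across $d$. If $b$ is heavy and $b^*$ is light, it sends 7 across $b$ and 3 across $d$.
\item[(R5)] A large cell gives 5 to each 1-triangle across one of its legs.
\item[(R6)] A 1-quadrilateral with a 2-triangle across one leg and a 1-triangle across the other gives 5 to the 1-triangle. A 1-quadrilateral with no 2-triangle across a leg, at most one tip, and no payment of 15 gives 3 to each 1-triangle across a leg.
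\end{enumerate}

Conditions (G1)--(G3) follow from (R4). Condition (G4) follows from (R5) and (R6), since the 1-quadrilateral in it is capped.

In (G5), $K_i$ has length one. If $c_{ij}$ is large, (R5) applies. If it is a 1-triangle, a 2-triangle is adjacent to $t_i$. Only the base can be heavy in the opposite 0-quadrilateral, so $t_i$ gets at least 3. Let $c_{ij}$ be a 1-quadrilateral. Across its rungs lie a 0-quadrilateral and a real cell, so it makes no payment of 15. Its corridor $K$ ends in $c_{ij'}$, which is not a 1-triangle because $e_i$ does not end behind $e_{j'}$. So (R6) gives at least 3 to $t_j$.

All triangles and 0-quadrilaterals end with nonnegative charge. A 2-quadrilateral has 44 and loses at most $34+10$. Any other large cell loses at most $15(x-1)+10$, which it can afford. An inner cell loses at most 12 per side, which it can afford if $x\ge7$. For $x=6$ it has 68, and only six tips cause a deficit, namely 4. If tips 0 and 1 are blocked, then tip 2 is short, so tips 2 and 3 are not blocked. Thus some tip is clean and brings 5. Two kinds of cells remain.

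\paragraph{1-quadrilaterals.}
The initial charge is 22. Suppose that the first part of (R6) applies, with the 2-triangle across $a'$. If the cell opposite to this 2-triangle is a 0-quadrilateral, then $g$ is heavy by Lemma~\ref{le:local}(c). So the 2-triangle sends at least 5 across $a'$ in any case. We disregard these two transfers.

Suppose that the cell pays 15 through $K$. We show that $K'$ costs at most 7, net of gifts.
\begin{itemize}
\item The cell lies across side $r$ of the twisted triangle. Then $(a,g,g')=(q,r,p)$, and the cell is capped. If $r$ is light, it ends behind $p$, so a real cell lies across $g'$. If $r$ is heavy, Lemma~\ref{le:local}(b) applies. Either way there is no second payment of 15, and if $K'$ is a tip, it is clean.
\item The cell lies across side $q$. Then $(a,g,g')=(p,q,r)$, and a real cell lies across $g'$, since $q$ ends behind $r$. Suppose that it is a 1-triangle. Its neighbor across its leg on $q$ is the cell across side $r$ of the twisted triangle. That cell is large or a capped 1-quadrilateral, and gives it 5.
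\end{itemize}
Now suppose that there is no payment of 15. With at most one tip, the cell loses at most $12+4+6=22$. With two tips it needs 2. Either a tip is clean, or the tips are blocked. In the latter case $g$ ends behind $a$ and $g'$ ends behind $a'$, so two adjacent 2-triangles send at least 2 each.

\paragraph{0-pentagons.}
The initial charge is 34. Suppose first that the cell pays 4 to a twisted triangle, and number its sides as in Lemma~\ref{le:local}(d). Side 4 costs at most 12. Side 3 costs at most 7, since $e_4$ is heavy. If one of sides 1 and 2 is not a tip, it brings 4 by (R3), and the total cost is at most $4+8+7+12=31$. Otherwise both are short tips, and together they cost at most 14. Side 3 then costs at most 4, by Lemma~\ref{le:gifts}(a) if it is a tip. The total is at most $4+14+4+12=34$.

Now suppose that the cell pays only for tips. With three, four or five tips it needs 2, 14 or 26, and with fewer it needs nothing. Lemma~\ref{le:gifts}(c) covers five tips. Among three tips, two are consecutive. Either one of them is clean, or Lemma~\ref{le:local}(a) and (R3) provide 4.

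Finally, let the tips be $1,2,3,4$. If $i-1$ and $i+1$ are long tips for some $i$, then $e_i$ is heavy and they get 7 each. Up to reflection, two cases remain.
\begin{itemize}
\item Tips 3 and 4 are short, and yield 10. Either tip 1 or tip 2 is clean, or they are blocked and side 0 brings 4.
\item Tips 2 and 3 are long, and tips 1 and 4 are short. If $e_1$ is heavy, tip 2 gets 7. If $e_1$ is light, tip 1 gets 5; moreover $e_1$ ends behind $e_0$, so side 0 brings 4. The same applies to $e_4$ and tips 3 and 4. The total is at least $\min\{7+7,\ 7+5+4,\ 5+5+4\}=14$.
\end{itemize}
This proves the upper bound.

\paragraph{Tightness.}
We fill faces with chords, drawn as in a convex polygon. A hexagon gets all its chords except one main diagonal. These eight chords are light. An octagon $v_0\dots v_7$ gets the eight chords $v_iv_{i+2}$ and the chords $v_0v_3$, $v_0v_4$, $v_0v_5$, $v_1v_4$, $v_4v_7$. Only $v_1v_7$ and $v_3v_5$ are heavy, and they do not cross. Octagons with 13 chords were used in~\cite{Bin} for $n\equiv2\pmod 6$.

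Start with a 6-cycle, an 8-cycle, or two vertices joined by paths of lengths $3,3,5$. Filling all faces gives $(n,m)=(6,22)$, $(8,34)$ or $(10,45)$. Before filling, we may repeatedly choose a path of length four on a face and join its ends by a new path of length four inside that face. This creates one more octagon, and so adds 3 vertices and 17 edges. We obtain $\lfloor\frac{17}{3}(n-2)\rfloor$ edges for every $n\ge8$.

The uncrossed edges form a simple graph. Every chord has a vertex of its face on each side, and the closed curve formed by the chord and a parallel edge separates these two vertices. So the drawing is non-homotopic.
\end{proof}

\subsection{Density of Min-3-planar Simple Graphs}

For the next two lemmas, consider a simple normal drawing of a connected simple graph with minimum degree at least three.

\smallskip\noindent\textbf{Links.} For each corner of a cell at a vertex $v$, take the boundary of the cell without the two sides at that corner. In the cyclic order around $v$, these walks form a closed walk, the \emph{link} of $v$. It goes straight on at the far end of each leg at $v$. Its \emph{turns} are its visits to original vertices and to crossings at which it changes edge. They cut the link into \emph{stretches}, each on a single edge. Let $\lambda(v)$ be the number of turns.

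A stretch is a \emph{shortcut} if it lies on a heavy edge, both its ends are crossings, and the two neighboring stretches, prolonged across the heavy edge, end at a common vertex. Let $s$ be the total number of shortcuts in all links.

\begin{lemma}\label{le:link}
$\sum_v\lambda(v)\ge3n+s-2z$.
\end{lemma}
\begin{proof}
Since all degrees are at least three, a link never backtracks. No two shortcuts are consecutive, as heavy edges do not cross. Replace each shortcut by the two prolongations. These lie on distinct edges, because they cross the heavy edge at distinct points. So the new walk does not backtrack, and it has one turn fewer for each shortcut.

The union of two edges in a simple drawing of a simple graph contains no closed curve. Hence the new walk has at least three turns, unless it uses an auxiliary edge. In that case the auxiliary edge is the side opposite to $v$ in a 3-triangle, and the walk has at least two turns, at the ends of this side. Each auxiliary edge occurs at most twice in this way.
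\end{proof}

\noindent\textbf{Hooks.} A 1-quadrilateral is a \emph{hook} if $g'$ is heavy, $K'$ is a short tip, $K$ ends in a 0-triangle, and every 0-quadrilateral of $K$ has a 1-triangle across its side on $g'$. Let $u$ be the vertex of the hook, and $w$ the vertex of the tip $K'$. Then $a'=uw$ has exactly one crossing. Let $U$ and $W$ be the cells at $u$ and $w$ on the other side of $a'$. The hook is \emph{closed} if $U$ or $W$ is a 1-triangle.

\begin{lemma}\label{le:hook}
There are at most $s$ closed hooks.
\end{lemma}
\begin{proof}
The links of $u$ and $w$ both pass the crossing of $a'$ along $g'$. On the side of the hook, the link of $u$ turns onto $g$, whose prolongation ends at $w$. The link of $w$ follows the bases of the 1-triangles along $g'$, and then a side of the 0-triangle. No 1-triangle lies across that side, so the link next turns onto $a$, whose prolongation ends at $u$.

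If the hook is closed, $U$ and $W$ share a rung of $g'$, and exactly one of them is a 1-triangle. Let $e$ be the edge at the far end of this rung. If $W$ is the 1-triangle, the link of $u$ turns onto $e$, and $e$ ends at $w$. This gives a shortcut of $u$ with common vertex $w$. If $U$ is the 1-triangle, we likewise get a shortcut of $w$ with common vertex $u$.

As the graph is simple, hooks with different edges $a'$ get different shortcuts. At most two hooks share $a'$, one on each side. If the second hook is $W$, the two get one shortcut at $w$ and one at $u$. If it is $U$, they get the same shortcut at $u$. But then the link of $w$ turns on both sides onto edges that end at $u$, which gives a second shortcut.
\end{proof}

\begin{theorem}\label{th:simple}
A simple graph with $n\ge4$ vertices that has a simple min-3-planar drawing has at most $5.5n-14$ edges. The bound is attained for $n=2\nu^2$, for every integer $\nu\ge3$.
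\end{theorem}
\begin{proof}
The bound holds for $n=4$. By induction we may assume minimum degree at least three. We may also assume connectivity, since components can be drawn apart and joined by uncrossed edges. Take a simple normal drawing.

We distribute the turns of all links to the cells. A turn at an original vertex is split equally between the two cells that contribute to the link there. A cell with $h=0,1,2,3$ then gets $\lambda=0$, $x-2$, $2x-1$, $3$ turns, respectively. Give it the charge $14(x+2h-4)-4h-4\lambda$, which equals
\[
14x-56,\qquad 10x-24,\qquad 6x-4,\qquad 4
\]
in the four cases. Give each closed hook an additional 4. By~\eqref{eq:euler} and Lemmas~\ref{le:link} and~\ref{le:hook}, the total charge is at most
\[
56(n-2)-8(m+z)-4(3n+s-2z)+4s=8(5.5n-14-m).
\]
So it again suffices to make all charges nonnegative. The rules are as follows.
\begin{enumerate}
\item[(S1)] A 1-triangle takes 4 from the other end of its corridor.
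\item[(S2)] A forked triangle takes 8 from the cell across $r$. If one of $p,q$ ends behind the other, say $p$ behind $q$, it takes 6 from the cell across $q$. Otherwise it takes 3 from the other end of each of the corridors through $p$ and $q$.

A twisted triangle takes 6 from the cell across $q$. If the cell across $p$ is real, it takes 4 from that cell and 4 from the cell across $r$. Otherwise it takes 6 from the cell across $r$, and 2 from the other end of the corridor through $p$.
\item[(S3)] A 2-triangle sends 1 across each leg, except that it sends 2 across $b$ and nothing across $d$ in these cases:
\begin{enumerate}
\item[(i)] $b$ has one crossing and $d$ has more;
\item[(ii)] the opposite cell is a 0-quadrilateral, $b^*$ is heavy, and $d$ has three crossings;
\item[(iii)] the opposite cell is a 0-quadrilateral, $b$ is heavy, and the corridor through it with rails $b,b^*$ ends in a 1-quadrilateral in the direction of $d^*$.
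\end{enumerate}
\item[(S4)] A large cell gives 2 to a 1-triangle across a leg, if the rung next to that leg borders a 0-quadrilateral.
\item[(S5)] Consider a hook that is not closed and whose cells $U,W$ share a rung of $g'$. If one of them is a 2-quadrilateral, one such cell gives 4 to the hook. Otherwise each gives 2. We count this as a payment through the shared rung.
\item[(S6)] After all other rules, each 1-quadrilateral divides its charge equally among the 1-triangles across its legs, if there are any.
\end{enumerate}
The cases of (S3) cannot apply to both legs of one 2-triangle. Every hook gains at least 4. Indeed, if it is not closed and (S5) does not apply, then $U$ and $W$ are 2-triangles, and each sends 2 across $a'$ by (S3)(i).

Conditions (G1) and (G2), and the first part of (G4), follow directly from the rules. In (G3), either (S3)(ii) applies, or the base has two crossings and two 2-triangles give 1 each. The remaining conditions are checked below.

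All triangles and 0-quadrilaterals end with nonnegative charge. A 2-quadrilateral has 8. It pays at most 8 to a 0-triangle, or at most $4+4$ to hooks, or at most $4+2+2$ otherwise. Any other large cell loses at most 6 through a leg and the rung next to it, and at most 4 through every other rung. This makes at most $4x$, which it can afford. An inner cell also loses at most $4x$, which it can afford if $x\ge6$.

\paragraph{1-quadrilaterals.}
We first note three facts.
\begin{enumerate}
\item[(F1)] A long tip of a 1-quadrilateral gets at least 2 if it has a heavy rail. This follows from (S3)(iii) if the base ends behind that rail, and from (G3) otherwise.
\item[(F2)] Let the cell be capped. Suppose that $K'$ is a short tip, or that $K'$ has positive length and $g$ is heavy. Then the cell gets 2 across $a'$, by (S3)(i) or (ii). If $K'$ is a tip, it brings 2 more, by (S3)(i) or (F1), which offsets its cost.
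\item[(F3)] If $g$ ends behind $g'$, then $K'$ is a short tip or costs nothing. Indeed, the cell across $g'$ is real. In the situation of (S5) it has a rung between two legs, so it is a 2-quadrilateral and pays alone.
\end{enumerate}
The cell starts with 6. We show that its charge is nonnegative before (S6).

Suppose that it pays 6 or 4 to a 0-triangle through $K$. Then $(a,g,g')$ is $(p,q,r)$, $(r,p,q)$ or $(q,r,p)$. If $g$ ends behind $g'$, then by (F3) only a short tip $K'$ can cost anything. This cost is offset by (F2) if $g'$ is light, and the cell is a hook if $g'$ is heavy.

Otherwise the triangle is twisted, $(a,g,g')=(q,r,p)$, and $g$ is heavy. The cell is capped. By (F2) and Lemma~\ref{le:local}(b), any payment through $K'$ is offset, except for one unit of a payment of 3. In that case $K'$ ends in a forked triangle, and it has length one because $a'$ is light. Its second crosser ends behind $g$, and that leg lies on the cell across side $p$ of the twisted triangle. So this cell is real, and the payment through $K$ is only 4.

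Without such a payment to a 0-triangle, a deficit arises only in two cases.

\emph{Two tips.} The cell needs 2. Two short tips provide this, and so does a long tip with a heavy rail. Otherwise let $K$ be long, with light rails. Then the cell is capped, and if $K'$ is short, (F2) applies. If $K'$ is long as well, then $a,g,g',a'$ are light, and $g$ ends behind $a$ and $g'$ behind $a'$. The edges $a$ and $a'$ have two crossings each. So the 2-triangles across the two legs send at least 1 each.

\emph{A payment of 3 through $K$, and a tip $K'$.} The cell needs 1. We may assume that $K$ enters the forked triangle through $p$, so its rails are $q$ and $r$. If $g'=q$, then $K$ has length zero, and $g=p$ ends behind $a=r$. The 2-triangle across $a$ sends at least 1.

If $a=q$, then $K$ has length one, $g'=r$ is heavy, and $g$ is light. If $g$ ends behind $a$, the 2-triangle across $a$ again sends at least 1. Otherwise $g$ ends behind $g'$, and $K'$ is short. The cell across $g'$ from the 0-quadrilateral of $K$ has a rung between legs on $g$ and $p$. If it is a 2-quadrilateral, it gives 2 to the tip $K'$. If it is a 1-triangle, our cell is a hook.

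\paragraph{Conditions (G4) and (G5).}
In (G4), the 1-quadrilateral $c_{ij}$ is capped, so (S6) sends all its charge to $t_j$. It pays at most 4 through $K$. By Lemma~\ref{le:local}(c) and (F2), the cost of a tip $K'$ is offset. Suppose that $K'$ ends in a 0-triangle. Then $g$ is heavy and $K'$ has positive length, by Lemma~\ref{le:local}(b,c). The edge $a'$ crosses two crossers of $K'$ and then $g$, so it also crosses the other rail of $K_i$. This makes $a'$ heavy, a contradiction. Rule (S5) does not apply, as $g'$ is light. So at least 2 is left for $t_j$.

In (G5), $K_i$ has length one. By (G1) we may assume that its base is heavy. If $c_{ij}$ is large, (S4) applies. If it is a 1-triangle, the base ends behind $e_j$, so a 2-triangle is adjacent to $t_i$. Neither $e_i$ nor the base ends behind $e_{j'}$, so $c_{ij'}$ is not a 1-quadrilateral. Since $e_i$ is light, no case of (S3) withholds the gift from $t_i$.

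Let $c_{ij}$ be a 1-quadrilateral. Then (F3) applies to it, and $K$ ends in $c_{ij'}$, which is not a 1-triangle. Unless it is a 0-triangle, $K$ costs nothing. If it is a 0-triangle, it is forked, since $e_i$ and $e_{j'}$ end behind the base, and it takes 3. In that case, if $K'$ is a tip, $c_{ij}$ is a hook, because $t_i$ lies across the 0-quadrilateral of $K$. In all cases at least 2 is left for (S6), and $t_j$ gets at least 1.

\paragraph{0-pentagons.}
The initial charge is 14. Suppose first that the cell pays 3 to a forked triangle through side 0, with rails $e_1=q$ and $e_4=r$. As $q$ has only one crossing beyond $p$, we have $e_0=p$, and $e_1$ ends behind $e_2$. Also, $e_0$ ends behind $e_4$ but not behind $e_1$. So each of sides 2 and 4 is a short tip or costs nothing, and side 1 is not a short tip. We show that sides 1 to 4 together cost at most 11.

If one of them involves no payment, we may assume that the other three are tips. Then $(1,2)$ or $(3,4)$ is a pair of tips containing a short one. It is not blocked, so it brings a gift.

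Now let all four sides involve payments. Then $e_2$ does not end behind $e_1$.
\begin{itemize}
\item Side 3 is not a short tip. Then $e_2$ and $e_4$ have at least four crossings each. They do not cross, so side 3 is a long tip, and Lemma~\ref{le:gifts}(b) yields 4. Side 1 costs at most 3, since it leads to a 0-triangle or is a clean tip.
\item Side 3 is a short tip. The pairs $(2,3)$ and $(3,4)$ yield 4. Side 1 costs at most 3 unless it is a tip with a heavy base. In that case $c_{01}$ is not a 0-quadrilateral, for otherwise the base would be a fourth edge crossing $e_4$. So (G5) gives $y(1,2)\ge1$.
\end{itemize}

Next suppose that the cell makes no payment of 3, but pays 2 to a twisted triangle. Number its sides as in Lemma~\ref{le:local}(d). If side 1 or side 2 is not a tip, the cost is at most $2+3\cdot4=14$. Otherwise these two short tips cost at most 6. Side 3 then costs at most 2, by Lemma~\ref{le:gifts}(a) if it is a tip. The total is at most $2+6+2+4=14$.

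Finally, suppose that the cell pays only for tips. It can afford three, and Lemma~\ref{le:gifts}(c) covers five. With tips $1,2,3,4$ it needs 2. Either each of the pairs $(1,2)$ and $(3,4)$ contains a clean tip, or one pair is blocked and the other consists of short tips. This proves the upper bound.

\paragraph{Tightness.}
Take a triangle of side $\nu\ge3$ in the triangular lattice and remove the three unit triangles at its corners. Glue two copies of the resulting hexagon along their boundary. No interior edge joins two boundary vertices, so we get a simple triangulation of the sphere with $2\nu^2-6$ faces. Its dual is cubic and 3-connected. It has six quadrilateral faces, which form three adjacent pairs, and all its other faces are hexagons. Subdivide the common edge of each pair twice. Now $n=2\nu^2$, and there are $\frac32(n-2)$ edges and $\frac12(n-2)$ faces, all hexagons.

In each pair choose one face $v_0\dots v_5$, where $v_0$ and $v_1$ are the new vertices. Insert all its chords except $v_5v_1$ and $v_0v_2$. Of these seven chords, only $v_2v_5$ is heavy. In the other face of the pair, insert all chords except $v_2v_5$. In every remaining face, insert all chords except one main diagonal.

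In a 3-connected plane graph the faces are induced cycles, and two faces meet in at most an edge. So parallel edges could arise only within a subdivided edge, and we have avoided those. The graph is simple and has $\frac32(n-2)+4(n-2)-3=5.5n-14$ edges.
\end{proof}

\section{Relationships with 3-planar Graphs}\label{se:rel}

For 3-planar multi-graphs the tight bound is $5.5(n-2)$~\cite{BKR16}. By Theorem~\ref{th:multi}, heavy edges raise the leading coefficient by exactly $\frac16$. By Theorem~\ref{th:simple}, this gain disappears when parallel edges are forbidden and the drawing is simple.

Pach et al.~\cite{PRTT} showed that every 3-planar simple graph has a simple 3-planar drawing. So Theorem~\ref{th:simple} applies to these graphs.

\begin{corollary}
Every 3-planar simple graph with $n\ge4$ vertices has at most $5.5n-14$ edges.
\end{corollary}

The earlier upper bound was $5.5n-11$~\cite{PRTT}, which was known not to be attained by simple graphs~\cite{BKR17}. The corollary is within one edge of the value $5.5n-15$. That value is quoted as an upper bound in~\cite{Bin}, but we know it only as a construction~\cite{PRTT} and a conjecture~\cite{BKR16}.

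\section{Final Remarks and Open Problems}\label{se:open}

The maximum edge density of min-$k$-planar graphs is now known for $k\le3$. It remains open for every $k\ge4$, and we do not expect Theorem~\ref{th:general} to be tight.

Theorem~\ref{th:multi} holds for non-simple drawings, whereas the proof of Theorem~\ref{th:simple} needs a simple drawing in Lemma~\ref{le:link}. Can a simple graph with a non-simple min-3-planar drawing have more than $5.5n-14$ edges? It would also be interesting to characterize the drawings that attain our two bounds. For Theorem~\ref{th:simple} this would be a step towards the conjectured bound $5.5n-15$ for 3-planar simple graphs.

\end{document}
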